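\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A Short Proof of the Index Theorem for Weighted Forms on Manifolds with Periodic Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete oriented manifold with finitely many quasi-periodic ends, and let $\delta_k$ be the formal adjoint of $d$ for an exponential weight with base $k$. J.~G.~Miller showed that if the rational homology of $M$ is finite dimensional, then $d+\delta_k$ is Fredholm for large and for small $k$, with index equal to the Euler characteristic up to sign. He also proved a version over group $C^*$-algebras, in which the index is a finiteness obstruction.

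We give a short proof of both theorems. The open mapping theorem supplies one estimate on a compact piece of the ends. A geometric series assembles its translates into a lower bound for a mapping cone operator, and this gives the Fredholm property and the index together.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}\label{s0}

On a closed manifold, the Euler characteristic is the index of $d+\delta$ from even to odd forms. Miller \cite{mil} found the corresponding statement for manifolds whose ends are quasi-periodic, that is, modelled up to quasi-isometry on ends of infinite cyclic coverings of closed manifolds. The purpose of this paper is to give a simpler proof of his results.

Let $M^n$ be a complete, connected, oriented Riemannian manifold and $\rho$ a smooth real function on it. For $k>0$, let $\delta_k$ be the formal adjoint of $d$ for the measure $k^{2\rho}dx$, and let $\bar D_k$ be the closure of $D_k=d+\delta_k$ in the weighted $L^2$ space. When the ends are quasi-periodic, $\rho$ is taken to count periods, up to a bounded error; Section \ref{ss1.2} has the definitions. Write $\chi$ and $\chi^{\ell f}$ for the Euler characteristics of ordinary and of locally finite homology.

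\begin{theorem}[Miller]\label{th0.1}
If one of $\bar D_k$, $\bar D_{1/k}$ is Fredholm, so is the other, and $\Ind\bar D_{1/k}^{even}=(-1)^n\Ind\bar D_k^{even}$. Suppose that $M$ has finitely many ends, all quasi-periodic, and that $H_*(M;\mathbb Q)$ is finite dimensional. Then there is $k_0>1$ such that $\bar D_k$ is Fredholm for $k\ge k_0$ and for $k\le 1/k_0$, and
\[
\Ind\bar D_k^{even}=
\begin{cases}
(-1)^n\chi, & k\ge k_0,\\
(-1)^n\chi^{\ell f}=\chi, & k\le 1/k_0.
\end{cases}
\]
\end{theorem}

Now let $A$ be a unital $C^*$-algebra and $V$ a flat unitary bundle of finitely generated projective Hilbert $A$-modules. The main example is the canonical bundle $\psi$ with fiber $A=C^*(\pi)$, where $\pi$ is the group of a regular covering of $M$. A complex of $A$-modules will be called \emph{finite} if it is bounded and its terms are finitely generated and projective. It is \emph{finitely dominated} if it is homotopy equivalent to a finite complex, and it then has an Euler characteristic in $K_0(A)$. We write $\chi_A$ and $\chi_A^{\ell f}$ for the Euler characteristics of the chains $C_*(M;V)$ and the locally finite chains $C^{\ell f}_*(M;V)$. For the universal covering, the reduced class of $\chi_{C^*(\pi)}$ is the image of Wall's finiteness obstruction whenever the latter is defined.

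Miller proves his theorem for $\psi$ under the following hypothesis on the coverings $\bar N_i\to N_i$ which model the ends \cite[Sections 0 and 3.3]{mil}.
\begin{enumerate}
\item[$\mathcal G$:] $\pi_1(N_i)=\pi_1(\bar N_i)\times\mathbb Z$ for every $i$.
\end{enumerate}
We need only that $V$ is \emph{periodic at infinity}, meaning that the covering translation lifts to $V$ far out on the ends. Trivial bundles always have this property, and under $\mathcal G$ all flat bundles do (Lemma \ref{le1.3}).

\begin{theorem}\label{th0.2}
Let $D_k$ have coefficients in $V$, and understand ``Fredholm'' in the sense of Mi\v s\v cenko and Fomenko. The first assertion of Theorem \ref{th0.1} remains true. Suppose that $M$ has finitely many ends, all quasi-periodic, that $V$ is periodic at infinity, and that $C_*(M;V)$ is finitely dominated. Then the remaining conclusions of Theorem \ref{th0.1} hold in $K_0(A)$, with $\chi_A$ and $\chi_A^{\ell f}$ in place of $\chi$ and $\chi^{\ell f}$.
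\end{theorem}

Taking $V=\psi$ gives \cite[Theorem 0.2]{mil}, and taking $V=M\times\mathbb C$ gives Theorem \ref{th0.1}. The assumption of bounded geometry made in \cite{mil} is not used. The third theorem of \cite{mil} comes out as a corollary. Let $\bar\Omega_{d,k}$ be the domain of the closure of $d$ in the weighted space.

\begin{theorem}\label{th0.3}
With all the hypotheses of Theorem \ref{th0.2}, the complex $\bar\Omega_{d,k}$ is homotopy equivalent to the compactly supported cochains $C_c^*(M;V)$ for $k\ge k_0$, and to the cochains $C^*(M;V)$ for $k\le1/k_0$.
\end{theorem}

Here is the argument in outline. Finite domination gives a map from a finite complex $F$ to the compactly supported forms whose mapping cone is exact. By the open mapping theorem, exactness comes with an estimate on any fixed compact set. This lets us pull in the support of a closed form by one period, by subtracting an exact form, at the cost of a constant factor in the norm. Periodicity makes the constant the same for every period, while the weight gains a factor $1/k$ each time. For large $k$ the steps can therefore be summed, and it follows that the operator $d+\delta_k$ of the cone is invertible. That operator is a compact perturbation of $\bar D_k\oplus 0$, so $\bar D_k$ has index $\chi(F)$. The Hodge star takes care of small $k$.

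The idea of pushing along the ends and summing a geometric series is already in \cite{mil}. There it is reached through a weighted de Rham theorem with spatial control and an algebraic mapping torus, and the index is extracted by the theory of Fredholm complexes. Working directly with forms removes all three steps. Mrowka, Ruberman and Saveliev \cite{mrs} obtained the Fredholm property for $A=\mathbb C$ from the theory of Taubes \cite{tau}, but they rely on \cite{mil} for the index. Further comparisons and credits are in Section \ref{s5}.

No result of \cite{mil} is used below. We assume the ordinary de Rham and Poincar\'e duality theorems, the open mapping theorem, the existence of solutions of symmetric hyperbolic systems, and the basic theory of Hilbert modules \cite{lan}, \cite[Chs.~15, 17]{wo}. Modules are right modules. A quasi-isomorphism is a map of complexes which is bijective on cohomology.

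Section \ref{s1} derives the three theorems from a single estimate. Section \ref{s2} constructs the map from $F$ to forms. Section \ref{s3}, the core of the paper, proves the estimate. Section \ref{s4} shows that $\bar D_k$ is self-adjoint and regular, and Section \ref{s5} discusses related work.

\section{Weighted forms and the index}\label{s1}

Here we fix notation, state the main estimate, and deduce the theorems of the Introduction from it.

\subsection{}\label{ss1.1}

Write $V=\tilde M\times_\pi P$, where $\tilde M\to M$ is a regular covering with group $\pi$, and $P$ is a finitely generated projective Hilbert $A$-module on which $\pi$ acts unitarily. Let $\Omega_c$ be the complex of smooth compactly supported $V$-valued forms. Its completion for
\[
(u,v)_k=\int_M\langle u,v\rangle\,k^{2\rho}\,dx\in A
\]
is a Hilbert module $\bar\Omega_k$, with norm $\|\cdot\|_k$.

By Proposition \ref{pr4.1}, $\bar D_k$ is self-adjoint and regular. Hence $Q_k=(1+\bar D_k^2)^{-1/2}$ is an adjointable operator which preserves parity and maps $\bar\Omega_k$ bijectively onto $\dom\bar D_k$, and $B_k=\bar D_kQ_k$ is bounded and self-adjoint \cite[Chs.~9, 10]{lan}. As in \cite{mil}, $\bar D_k$ is called Fredholm if $B_k$ is invertible modulo $A$-compact operators, and then $\Ind\bar D_k^{even}$ means $\Ind B_k^{even}$. For $A=\mathbb C$ these are the usual notions.

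\begin{lemma}\label{le1.1}
There is a unitary $\tau:\bar\Omega_k\to\bar\Omega_{1/k}$ which takes $\Omega_c^p$ onto $\Omega_c^{n-p}$ and satisfies $\tau\delta_k=d\tau$ and $\tau d=\delta_{1/k}\tau$. Consequently the first assertion of Theorem \ref{th0.2} holds.
\end{lemma}

\begin{proof}
The map $\sigma=k^{2\rho}*$ is unitary, and Stokes' theorem gives $\delta_k=(-1)^p\sigma^{-1}d\sigma$ on $p$-forms. Put $\tau=(-1)^{p(p+1)/2}\sigma$ on $p$-forms. Then $\tau\delta_k=d\tau$, and the other identity follows by taking formal adjoints. Thus $\tau B_k=B_{1/k}\tau$. Finally, $\tau$ preserves parity if $n$ is even and reverses it if $n$ is odd, and $B_k^{odd}=(B_k^{even})^*$.
\end{proof}

\subsection{}\label{ss1.2}

An end of $M$ is \emph{quasi-periodic} if it has a neighborhood diffeomorphic to a neighborhood of an end of an infinite cyclic covering $\bar N_i$ of a closed connected manifold $N_i$, in such a way that the metric of $M$ and a metric lifted from $N_i$ are within constant factors of each other. From now through Section \ref{s3}, $M$ has finitely many ends, all quasi-periodic.

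On $\bar N=\bigsqcup\bar N_i$, let $z$ be the generating covering translation which moves toward the chosen ends. Choose a smooth function $r$ with $r\circ z=r+1$. After subtracting a constant from $r$, we may identify $\{r>-1\}$ with an open subset of $M$ having compact complement. Extend $r$ from $\{r\ge0\}$ to a smooth function on $M$ which is negative elsewhere. Then the sets $\{r\le t\}\subset M$ are compact, and the diffeomorphisms
\[
z^j:\{r>0\}\to\{r>j\},\qquad j=0,1,2,\dots,
\]
distort the metric by a factor bounded independently of $j$. Our only assumption on $\rho$ is that $\rho-r$ is bounded, which holds for the weights of \cite[Section 3.1]{mil}. Subtracting a further positive constant from $r$ preserves all of this.

\begin{definition}\label{de1.2}
$V$ is \emph{periodic at infinity} if there is a parallel unitary isomorphism $z^*V\cong V$ over $\{r>t\}$ for some $t\ge0$.
\end{definition}

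\begin{lemma}\label{le1.3}
If $\mathcal G$ holds, then every $V$ is periodic at infinity.
\end{lemma}

\begin{proof}
Consider one end and drop the index $i$. Lift a triangulation of $N$ to $\bar N$ and to the universal covering $\tilde N$. The factor $\mathbb Z$ has a generator $\tilde z$ which covers $z$ and is central in $\pi_1(N)$. Since $\tilde N$ is simply connected, we can build a $\pi_1(N)$-equivariant homotopy on its $1$-skeleton from the inclusion to $\tilde z$, one orbit of vertices or edges at a time. It descends to a homotopy on the $1$-skeleton of $\bar N$ from the inclusion to $z$. This homotopy commutes with $z$, so it changes $r$ by a bounded amount.

Let $Y$ be the union of the closed simplexes which meet $\{r>t\}$. For large $t$, both $Y$ and the tracks of its $1$-skeleton lie in $\{r>0\}$, where $V$ is defined. Parallel transport along the tracks identifies $V$ with $z^*V$ over the $1$-skeleton of $Y$. A parallel isomorphism over the $1$-skeleton extends uniquely over every simplex.
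\end{proof}

\subsection{}\label{ss1.3}

Assume the remaining hypotheses of Theorem \ref{th0.2}. We form chains and cochains with any smooth triangulation of $M$. Poincar\'e duality is a homotopy equivalence $C_c^*(M;V)\simeq C_{n-*}(M;V)$. So there is a finite cochain complex $(F,\beta)$ with
\[
F\simeq C_c^*(M;V),\qquad \chi(F)=\sum(-1)^p[F^p]=(-1)^n\chi_A .
\]
Give each $F^p$ a Hilbert module structure. Every module map from $F$ to a Hilbert module is then adjointable and compact.

Apply the functor of conjugate-linear maps into $A$. Finitely generated projective Hilbert modules are self-dual, so it turns $(F,\beta)$ into $(F,\beta^*)$, $C_c^*$ into $C_*^{\ell f}$, and $C_*$ into $C^*$. Therefore
\begin{equation}\label{1.1}
(F,\beta^*)\simeq C_*^{\ell f}(M;V)\simeq C^{n-*}(M;V),\qquad \chi_A^{\ell f}=\chi(F)=(-1)^n\chi_A .
\end{equation}

The cone of a cochain map $f:F\to\Omega_c$ is $\Omega_c\oplus F$, with $F^{p+1}$ placed in degree $p$. Its differential and the formal adjoint of the differential for the $k$-inner product are
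\[
d_f(u,x)=(du+fx,\,-\beta x),\qquad \delta_f(u,x)=(\delta_ku,\,f^*u-\beta^*x).
\]
Put $D_f=d_f+\delta_f$. Since $d_f^2=0$, the ranges of $d_f$ and $\delta_f$ are orthogonal, and so
\begin{equation}\label{1.2}
\|d_f\xi\|_k\le\|D_f\xi\|_k,\qquad \|\delta_f\xi\|_k\le\|D_f\xi\|_k .
\end{equation}
The main estimate, proved in Sections \ref{s2} and \ref{s3}, is the following.

\begin{theorem}\label{th1.4}
There are a cochain map $f:F\to\Omega_c$ and a number $k_0>1$ with this property: for each $k\ge k_0$ there is $c>0$ such that
\[
\|D_f\xi\|_k\ge c\,\|\xi\|_k\qquad\text{for all }\xi\in\Omega_c\oplus F.
\]
\end{theorem}

\subsection{}\label{ss1.4}

\begin{proof}[Proof of Theorems \ref{th0.1} and \ref{th0.2}]
Let $k\ge k_0$. The closure of $D_f$ on $\bar\Omega_k\oplus F$ is
\[
\bar D_f=(\bar D_k\oplus0)+K,
\]
where $K$ is made from $f$, $\beta$ and their adjoints, and is compact, self-adjoint and odd. As a bounded self-adjoint perturbation of a self-adjoint regular operator, $\bar D_f$ is self-adjoint and regular. For $0<\epsilon<c$, the operator $\bar D_f+i\epsilon$ is thus bijective, and $\|(\bar D_f+i\epsilon)\xi\|_k\ge\|\bar D_f\xi\|_k\ge c\|\xi\|_k$. Its inverse has norm at most $1/c$, so by a Neumann series $\bar D_f$ has a bounded inverse $G$.

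It follows that the odd adjointable operator
\[
\bar D_f(Q_k\oplus1)=(B_k\oplus0)+K(Q_k\oplus1)
\]
is bijective. The last term is compact. Hence $B_k$ is Fredholm, and the even part of $B_k\oplus0$ has index zero. Because of the shift of degrees in the cone, this even part is the sum of $B_k^{even}$ and $0:F^{odd}\to F^{even}$. Thus
\[
\Ind\bar D_k^{even}=[F^{even}]-[F^{odd}]=(-1)^n\chi_A .
\]
Lemma \ref{le1.1} and (\ref{1.1}) give the statement for $k\le1/k_0$. For Theorem \ref{th0.1}, note that $C_*(M;\mathbb C)$ is homotopy equivalent to its homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0.3}]
Let $k\ge k_0$. By (\ref{1.2}), $\dom\bar D_f$ lies in the domains of both closures $\bar d_f$ and $\bar\delta_f$. The bounded operators $\bar d_fG$ and $\bar\delta_fG$ have sum $1$ and orthogonal ranges, so they are complementary orthogonal projections. For $\xi\in\dom\bar d_f$ we get $G\bar d_f\xi=(\bar\delta_fG)^*\xi=\bar\delta_fG\xi$, and therefore
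\[
\bar d_fG\xi+G\bar d_f\xi=\xi .
\]
So the part of $G$ of degree $-1$ contracts the cone of $f:F\to\bar\Omega_{d,k}$, and $f$ is a homotopy equivalence by bounded maps. This is the first statement.

Exchanging $\bar d_f$ and $\bar\delta_f$ shows that $f^*:(\dom\bar\delta_k,\bar\delta_k)\to(F,\beta^*)$ is a homotopy equivalence as well. By Lemma \ref{le1.1}, its source is $\bar\Omega_{d,1/k}^{\,n-*}$. Now use (\ref{1.1}).
\end{proof}

\section{de Rham theory}\label{s2}

This section constructs $f$. It involves neither weights nor periodicity.

\subsection{}\label{ss2.1}

It is convenient to do the analysis in Hilbert spaces. Fix a faithful unital representation of $A$ on a Hilbert space $H$, and let a subscript $H$ denote the tensor product $\otimes_AH$. If $P=pA^m$ for a projection $p$, then $P_H=pH^m$. So $F_H$ is a complex of Hilbert spaces and $V_H$ is a flat bundle of Hilbert spaces.

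Let $W$ be the complex of compactly supported $V_H$-valued forms $u$ such that $u$ and its distributional derivative $du$ are square integrable. It contains the complex $\Omega_c(V_H)$ of smooth compactly supported forms.

\begin{lemma}\label{le2.1}
The inclusion $\Omega_c(V_H)\to W$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
These are the compactly supported sections of two complexes of fine sheaves: the smooth forms, and the forms $u$ with $u$ and $du$ locally square integrable. By the comparison theorem for fine resolutions \cite[Ch.~II]{bre}, it is enough to show that both resolve the sheaf of parallel sections of $V_H$.

Trivialize the flat bundle near a coordinate cube $[0,1]^n$. Write a form as $u=u_0+dx_i\wedge u_1$, where $u_0,u_1$ do not involve $dx_i$, and put
\[
e_iu=\int_0^1u_0|_{x_i=s}\,ds,\qquad T_iu=\int_0^1\!\!\int_s^{x_i}u_1|_{x_i=t}\,dt\,ds .
\]
These operators preserve smoothness and are bounded on $L^2$ of the cube. On smooth forms $dT_i+T_id=1-e_i$, so $e_i$ commutes with $d$, and $T=\sum_ie_1\cdots e_{i-1}T_i$ satisfies
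\[
dT+Td=1-e_1\cdots e_n .
\]
By mollification, this remains true when $u$ and $du$ are square integrable near the cube. Since $e_1\cdots e_nu$ is the mean value of the $0$-form part of $u$, the Poincar\'e lemma holds for both complexes.
\end{proof}

\subsection{}\label{ss2.2}

We use de Rham's theorem in the following form: for a flat bundle of Banach spaces, integration over simplexes is a quasi-isomorphism $I$ from the smooth compactly supported forms to the compactly supported simplicial cochains. The usual proof \cite[Ch.~III]{bre} needs only partitions of unity and the smooth Poincar\'e lemma, so the dimension of the fiber plays no part in it.

\begin{proposition}\label{pr2.2}
There is a cochain map $f:F\to\Omega_c$ such that the map $f_H:F_H\to W$, $x\otimes h\mapsto f(x)\otimes h$, is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Since $F$ is a bounded complex of projective modules, the homotopy equivalence $F\to C_c^*(M;V)$ lifts up to homotopy through the $A$-linear quasi-isomorphism $I:\Omega_c\to C_c^*(M;V)$. Let $f$ be a lift. Then $If$ is a homotopy equivalence, and it remains one after tensoring with $H$. But $C_c^*(M;V)\otimes_AH=C_c^*(M;V_H)$, and the tensored map is $If_H$. By de Rham's theorem for $V_H$, the map $f_H$ is a quasi-isomorphism into $\Omega_c(V_H)$. Apply Lemma \ref{le2.1}.
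\end{proof}

\section{Primitives on periodic ends}\label{s3}

We now prove Theorem \ref{th1.4} for the map $f$ just constructed. The point is to solve $d_f\eta=\xi$ with a weighted bound that does not depend on the support of $\xi$.

\subsection{}\label{ss3.1}

Let $X=W\oplus F_H$ be the cone of $f_H$. We keep the notation $d_f$ for its differential, and regard $W$ as a subcomplex. By Proposition \ref{pr2.2}, $X$ is exact. The symbol $\|\cdot\|$ denotes the unweighted $L^2$ norm.

As $F$ is finitely generated, the forms in the image of $f_H$ are supported in one compact set. Subtracting a constant from $r$, we may assume that this set lies in $\{r\le0\}$, and that $z^*V\cong V$ over all of $\{r>0\}$. For $t\ge0$, let $X_t$ consist of the pairs $(u,x)\in X$ with $u$ supported in $\{r\le t\}$. It is a subcomplex, and a Hilbert space in the graph norm of $d_f$. The union of the $X_t$ is $X$.

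\begin{lemma}\label{le3.1}
For every $t\ge0$ there are an integer $s\ge t$ and a constant $C$ such that each cocycle $\xi\in X_t$ is $d_f\eta$ for some $\eta\in X_s$ with $\|\eta\|\le C\|\xi\|$.
\end{lemma}

\begin{proof}
The cocycles in $X_t$ form a Hilbert space $Z$. For each integer $s\ge t$, $d_f$ is a bounded map to $Z$ from the closed subspace $\{\eta\in X_s:d_f\eta\in X_t\}$ of $X_s$. By exactness the images cover $Z$, so by Baire's theorem one of them is of second category. A bounded map of Banach spaces with image of second category is surjective and open \cite[Theorem 2.11]{rud}.
\end{proof}

\subsection{}\label{ss3.2}

The next lemma pulls in a support by one period.

\begin{lemma}\label{le3.2}
There are positive integers $a,b$ and a constant $L$ such that the following holds for every integer $j\ge0$. If $u\in W$ is closed on $\{r>0\}$ and supported in $\{r\le a+j+2\}$, then there is $v\in W$, supported in $\{a+j\le r\le b+j\}$, such that $u-dv$ is supported in $\{r\le a+j+1\}$ and
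\[
\|v\|^2+\|dv\|^2\le L\int_{r>j}|u|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $a$ be the integer $s$ given by Lemma \ref{le3.1} for $t=1$, and $b$ the one given for $t=a+2$. Fix a smooth function $\theta$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$, and put $\theta_t=\theta(r-t)$.

The form $u'=(z^j)^*u$ is defined and closed on $\{r>0\}$, and vanishes where $r>a+2$. Thus $\theta_0u'\in X_{a+2}$, and $d(\theta_0u')=d\theta_0\wedge u'$ is a cocycle in $X_1$. Two applications of Lemma \ref{le3.1} give $\eta\in X_a$ and then $(w,y)\in X_b$ with
\[
d_f\eta=d(\theta_0u'),\qquad d_f(w,y)=\theta_0u'-\eta,\qquad \|w\|\le C\|u'\|,
\]
where $C$ is independent of $u$ and $j$. On $\{r>a\}$ we have $\theta_0=1$, while $f_Hy$ and the form part of $\eta$ vanish. So $dw=u'$ there.

Put $v'=\theta_aw$. It is supported in $\{a\le r\le b\}$, and
\[
dv'=\theta_au'+d\theta_a\wedge w .
\]
Hence $dv'=u'$ on $\{r>a+1\}$, and $\|v'\|$ and $\|dv'\|$ are bounded by a fixed multiple of $\|u'\|$. Let $v$ be the image of $v'$ under $z^j$. The maps $z^j$ change $L^2$ norms by uniformly bounded factors, so $L$ can be chosen independently of $j$.
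\end{proof}

Set $k_0=2\sqrt{1+L}$.

\begin{proposition}\label{pr3.3}
For each $k\ge k_0$ there is a constant $C_k$ such that every cocycle $\xi\in X$ is $d_f\eta$ for some $\eta\in X$ with $\|\eta\|_k\le C_k\|\xi\|_k$.
\end{proposition}

\begin{proof}
Replacing $\rho$ by $r$ changes $\|\cdot\|_k$ to an equivalent norm, so we may assume $\rho=r$. Let $\xi=(u,x)$. Then $du=-f_Hx$, so $u$ is closed on $\{r>0\}$.

Choose an integer $J\ge1$ with $u$ supported in $\{r\le J\}$, and put $u_J=u$. For $j=J,J-1,\dots,1$ in turn, let $v_j$ be given by Lemma \ref{le3.2} for $u_j$, and put $u_{j-1}=u_j-dv_j$. This is legitimate, since by induction $du_j=du$ and $u_j$ is supported in $\{r\le a+j+2\}$.

Let $m_j=\int_{r>j}|u_j|^2dx$, so that $m_J=0$ and $\|v_j\|^2+\|dv_j\|^2\le Lm_j$. The forms $v_j,\dots,v_J$ vanish near $\{r\le j\}$, so $u_{j-1}=u$ there. Therefore
\[
m_{j-1}\le\int_{j-1<r\le j}|u|^2dx+2(1+L)\,m_j .
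\]
Multiply by $k^{2j-2}$ and sum over $1\le j\le J$. For the finite sum $S=\sum_{j=0}^Jk^{2j}m_j$ we obtain
\[
S\le\|u\|_k^2+\frac{2(1+L)}{k^2}\,S\le\|u\|_k^2+\frac S2 .
\]
Thus $S\le2\|u\|_k^2$, whatever the value of $J$.

Put $v=\sum_jv_j$. A point lies in the supports of at most $b$ of the $v_j$, and $r\le b+j$ on the support of $v_j$. Hence
\[
\|v\|_k^2+\|dv\|_k^2\le b\sum_jk^{2(b+j)}Lm_j\le 2bk^{2b}L\,\|u\|_k^2 .
\]
Now $\xi-dv=(u_0,x)$ is a cocycle in $X_{a+2}$, with $k$-norm bounded by a fixed multiple of $\|\xi\|_k$. By Lemma \ref{le3.1} it is $d_f\eta_0$, with $\eta_0\in X_b$ and a bound in the unweighted norm. On $X_b$ that norm is equivalent to the $k$-norm. Take $\eta=v+\eta_0$.
\end{proof}

\subsection{}\label{ss3.3}

\begin{proof}[Proof of Theorem \ref{th1.4}]
Let $k\ge k_0$. First take $\xi\in\Omega_c(V_H)\oplus F_H$. On this space $\delta_f$ and $D_f$ are defined by the formulas of Section \ref{ss1.3}, and (\ref{1.2}) holds. Put $R=C_k\|D_f\xi\|_k$. Applying Proposition \ref{pr3.3} to $d_f\xi$, and then to $\xi-\eta$, gives $\eta,\zeta\in X$ with
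\[
d_f\eta=d_f\xi,\quad \|\eta\|_k\le R,\qquad d_f\zeta=\xi-\eta,\quad \|\zeta\|_k\le C_k(\|\xi\|_k+R).
\]
As $\xi$ is smooth with compact support, we may integrate by parts:
\[
\|\xi\|_k^2=(\xi,\eta)_k+(\delta_f\xi,\zeta)_k\le R\|\xi\|_k+R(\|\xi\|_k+R).
\]
It follows that $\|\xi\|_k\le3R=3C_k\|D_f\xi\|_k$.

Now let $\xi\in\Omega_c\oplus F$, and apply this to $\xi\otimes h$ for $h\in H$. We have
\[
D_f(\xi\otimes h)=(D_f\xi)\otimes h,\qquad \|\xi\otimes h\|_k^2=\big(h,(\xi,\xi)_kh\big).
\]
Since $H$ is faithful, taking the supremum over unit vectors $h$ gives $\|\xi\|_k\le3C_k\|D_f\xi\|_k$.
\end{proof}

\section{Self-adjointness}\label{s4}

It remains to justify the functional calculus of Section \ref{ss1.1}. The following fact is known in greater generality \cite[Theorem 2.3]{hps}, \cite[Theorem 1.14]{ebe}. For flat bundles there is a brief proof by the wave equation method of Chernoff \cite{che}; compare \cite{zad}. Here $M$ is any complete manifold and $\rho$ any smooth function.

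\begin{proposition}\label{pr4.1}
$\bar D_k$ is self-adjoint and regular on $\bar\Omega_k$.
\end{proposition}

\begin{proof}
A closed, densely defined symmetric operator $D$ on a Hilbert module is self-adjoint and regular if $1\pm iD$ have dense range (\cite[Lemmas 9.7, 9.8]{lan}, \cite[Theorem 2.2]{hps}). We treat $1-iD_k$; for the other sign, reverse time.

We use the following result from \cite[Section 1]{che}. Let $T$ be a formally self-adjoint first order differential operator on a Hermitian vector bundle over a complete manifold, whose symbol has norm at most $1$ on unit covectors. Then for smooth compactly supported $s_0$, the equation $\partial_ts_t=iTs_t$ has a smooth solution for all time, and $s_t$ is supported within distance $|t|$ of the support of $s_0$. After conjugation by $k^\rho$, this applies to the lift of $D_k$ to complex-valued forms on $\tilde M$.

Given such a solution $s_t$ and $p\in P$, let $u_t\in\Omega_c$ be the sum of $s_t\otimes p$ over the fibers of $\tilde M\to M$. Then $\partial_tu_t=iD_ku_t$. Since $D_k$ is symmetric, $(u_t,u_t)_k$ is constant. The integral of $e^{-t}u_t$ over a bounded interval lies in $\Omega_c$, and
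\[
(1-iD_k)\int_0^Re^{-t}u_t\,dt=u_0-e^{-R}u_R\longrightarrow u_0\qquad(R\to\infty).
\]
By a partition of unity, the forms $u_0$ obtained in this way span a dense subspace of $\bar\Omega_k$.
\end{proof}

\section{Discussion}\label{s5}

This section places the argument among earlier ones and records the origin of the ideas it borrows.

In \cite{mil}, the pushing operation is a contraction of an algebraic mapping torus, following Hughes and Ranicki \cite{hura} and Ranicki's characterization of finite domination by Novikov rings \cite{ran}. To carry it over to forms, one needs maps and homotopies which are bounded in the weighted norms, and these come from a controlled de Rham theorem. Here the only topological input is the exactness of $X$, and every bound comes from Lemma \ref{le3.1}. Since Proposition \ref{pr3.3} concerns compactly supported forms, all sums in it are finite, and the primitives need not depend linearly on the data. The principle that a cycle in a cyclic covering which can be moved far enough can be moved arbitrarily far is familiar in Novikov theory; see Farber \cite[Section 5]{far}. Lemma \ref{le3.2} is a quantitative statement of the same kind.

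For $A=\mathbb C$, Taubes \cite{tau} reduces the Fredholm property to a family of complexes on the closed manifolds $N_i$ by the Fourier--Laplace transform. Mrowka, Ruberman and Saveliev \cite{mrs} use this to find all the exceptional weights, and they compute the jumps of the index at those weights. Their computation uses Miller's weighted de Rham theorem, and their index formula starts from his value for large $k$. The present method gives no information about intermediate weights, and its constant $k_0$ is not explicit. On the other hand, it treats all coefficient algebras alike and produces the index directly.

The auxiliary techniques are standard. The Baire argument in Lemma \ref{le3.1} is the one behind Grothendieck's factorization theorem. Averaged homotopy operators like those of Lemma \ref{le2.1} are used by Iwaniec and Lutoborski \cite{iwlu}. The link between exactness and invertibility of $d+d^*$ belongs to the theory of Hilbert complexes \cite{brle}. For complexes of Hilbert modules, and the use of a homotopy equivalence to compute an index, see Kaminker and Miller \cite{kami} and the recent account \cite{vvd}. What we have added is the combination of Lemmas \ref{le3.1} and \ref{le3.2} with the summation in Proposition \ref{pr3.3}.

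Finally, periodicity of the coefficients was used only for the bundle $V_H$. This allows some twisting at no cost. Suppose that far out on the $i$th end $z^*V\cong V\otimes_{\alpha_i}A$ for an automorphism $\alpha_i$ of $A$. Let $H$ be the sum of the twists of a faithful representation by all elements of the group generated by the $\alpha_i$. Then $V_H$ is periodic at infinity, and Theorems \ref{th0.2} and \ref{th0.3} hold with the same proofs.

\end{document}
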